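\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{sectsty}
\allsectionsfont{\sffamily}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hr}{\mathbb H_r}
\newcommand{\FA}{\mathrm A}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dt}[1]{\textsf{#1}}

\title{\sc An elementary approach to cyclic derivations on Fourier algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
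Choi and Ghandehari showed that the Fourier algebra of the real $ax+b$ group
carries a non-zero, bounded, cyclic derivation, and so is not weakly amenable.
We give a short proof of their theorem, with the sharp constant. It starts from
the definition of the Fourier algebra and uses only the Fourier transform on
the line, the Cauchy--Schwarz inequality and a change of variable. We also
recover the consequences for semisimple Lie groups, and show that the same
calculation handles the reduced Heisenberg group.
\end{abstract}

\section{Introduction}

\subsection*{Background and earlier proofs}
Johnson \cite{J} discovered that differentiation along an invariant vector
field gives a bounded derivation from the Fourier algebra of $\SO(3)$ to its
dual. The resulting failure of weak amenability was extended to all
non-abelian compact connected groups by Plymen \cite{P} and by Forrest, Samei
and Spronk \cite{FSS}. The first examples that do not come from compact
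subgroups are due to Choi and Ghandehari \cite{CG1}. Their main theorem says
that, on the real $ax+b$ group $G$, the densely defined form
\begin{equation}\label{eq:Dflat}
D_\flat(f,g)=-\frac1{2\pi i}\int_0^\infty
 \left(\int_\R \frac{\partial f}{\partial b}(b,a)\,g(b,a)\,db\right)\frac{da}{a}
\end{equation}
extends to a non-zero cyclic derivation $\FA(G)\to\FA(G)^*$ of norm at
most~$1$. Subsequent work \cite{CG2,LLSS,L} confirmed the conjecture of
Forrest and Runde \cite{FR} that a Fourier algebra is weakly amenable exactly
when the identity component of the group is abelian.

All the proofs for the $ax+b$ group that we know of begin by describing
$\FA(G)$ through irreducible representations. The argument in \cite{CG1} uses
the two infinite-dimensional ones, $\pi_+$ and $\pi_-$. It needs the isometric
splitting of $\FA(G)$ into their coefficient spaces, the identification of
these spaces with projective tensor products, and the orthogonality relations.
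It also needs integrability estimates and an extension lemma, because the
initial domain of $D_\flat$ is not assumed to be closed under products.

Lee, Ludwig, Samei and Spronk \cite[\S2]{LLSS} work with test functions, and
obtain their estimates from the Plancherel theorem for non-unimodular groups
(see \cite{C} for the passage from these estimates to derivations). In
\cite{CG3} the algebra is modelled on trace-class operators. Boundedness is
then easy, but the Leibniz identity has to be extracted from a formula for the
product. The shortest treatment we know is Losert's \cite[\S4]{L}. It takes
only a few lines, once one has the operator-valued Fourier transforms of
$\FA(G)$ and its dual, and in particular the formula
$\norm{f}_{\FA(G)}=c\,(\norm{\pi_+(f)K}_1+\norm{\pi_-(f)K}_1)$,
where $K$ is the unbounded Duflo--Moore operator and $c$ is a normalizing
constant. In that approach the work lies in the Plancherel theory behind the
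formula \cite{DM,Kh}.

\subsection*{Pr\'ecis of this note}
We show that no such description of $\FA(G)$ is needed. One application of
Cauchy--Schwarz to an arbitrary coefficient function of the regular
representation shows that it has half a derivative in the $b$-direction, in
the mean-square sense (Proposition~\ref{p:key}). Since the derivative in
\eqref{eq:Dflat} can be shared equally between $f$ and $g$, the theorem
follows (Theorem~\ref{t:main}). The derivation is given on all of $\FA(G)$ by
an absolutely convergent integral.

The whole proof is in Section~\ref{s:axb}. It makes no use of irreducible
representations, orthogonality relations, trace-class operators or a
non-abelian Plancherel theorem. The other results of \cite{CG1}, on Lie groups
and on the reduced Heisenberg group, are recovered in Sections~\ref{s:lie}
and~\ref{s:heis}. Section~\ref{s:compact} recalls Johnson's example, which is
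used only in Section~\ref{s:lie}.

Some ingredients should be credited at once. The derivations on the two
non-compact groups are those of \cite{CG1}. The substitution that ends the
proof of Proposition~\ref{p:key} is the classical one which, in \cite{CG1} and
elsewhere, gives the orthogonality relations. Test functions serve as a dense
subalgebra in \cite{LLSS,L}. Replacing a vector by its fibrewise norm is the
device behind Herz's majorization principle \cite{H1}. What we add is the
observation that this device, applied to the regular representation after a
partial Fourier transform, replaces the entire decomposition theory with no
loss in the constant.

\section{Preliminaries}

\subsection{Weak and cyclic amenability}
Let $A$ be a commutative Banach algebra. We regard a bounded linear map
$D:A\to A^*$ as a bilinear form, writing $D(f,g)$ for $D(f)(g)$. Then $D$ is a
\dt{derivation} if
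\begin{equation}\label{eq:leibniz}
D(fg,h)=D(f,gh)+D(g,fh)\qquad(f,g,h\in A),
\end{equation}
and it is \dt{cyclic} if also $D(f,g)=-D(g,f)$. By continuity, it is enough to
check either identity on a dense subalgebra.

\begin{dfn}[\cite{BCD,Gr}]
The algebra $A$ is \dt{weakly amenable} if every bounded derivation $A\to A^*$
is zero, and \dt{cyclically amenable} if every bounded cyclic derivation
$A\to A^*$ is zero.
\end{dfn}

\subsection{The Fourier algebra}\label{ss:AG}
Let $L$ be a locally compact group, with left regular representation $\lambda$
on $L^2(L)$. For $\xi,\eta\in L^2(L)$ put
$(\xi*_\lambda\eta)(x)=\langle\lambda(x)\xi,\eta\rangle$. The \dt{Fourier
algebra} $\FA(L)$ is the set of all these functions. It is a Banach algebra
under pointwise operations, with the norm
\[
\norm{f}_\FA=\inf\{\norm{\xi}_2\norm{\eta}_2 : f=\xi*_\lambda\eta\};
\]
see \cite[Ch.~3]{E}. Two consequences are immediate. First,
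$\norm{\overline f}_\FA=\norm{f}_\FA$. Second, if $L$ is a Lie group then the
subalgebra $\FA(L)\cap C_c^\infty(L)$ is dense, since it contains
$\xi*_\lambda\eta$ for all $\xi,\eta\in C_c^\infty(L)$.

\section{Johnson's example}\label{s:compact}
The following argument is well known; compare \cite[\S7]{J} and
\cite[\S3]{CG1}.

\begin{prop}\label{p:compact}
If $L$ is $\SU(2)$ or $\SO(3)$, then $\FA(L)$ is not cyclically amenable.
\end{prop}

\begin{proof}
The trigonometric polynomials $f=\sum_\pi\Tr(S_\pi\pi(\cdot))$, where $\pi$
runs over finitely many inequivalent irreducible representations, form a dense
subalgebra on which $\norm f_\FA=\sum_\pi\norm{S_\pi}_1$; see
\cite[\S34]{HR}. Let $X$ be the left-invariant vector field given by
$\operatorname{diag}(i/2,-i/2)\in\mathfrak{su}(2)$, so that
$\norm{d\pi(X)}=(\dim\pi-1)/2$. For a second trigonometric polynomial
$g=\sum_\pi\Tr(T_\pi\pi(\cdot))$, Schur orthogonality gives
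\[
\left|\int_L (Xf)\,\overline g\,\right|
=\left|\sum_\pi\frac{\Tr(d\pi(X)S_\pi T_\pi^*)}{\dim\pi}\right|
\le\frac12\sum_\pi\norm{S_\pi}_2\norm{T_\pi}_2
\le\frac12\norm f_\FA\norm g_\FA .
\]
So $(f,g)\mapsto\int_L(Xf)g$ extends continuously to $\FA(L)$. It is a cyclic
derivation by the product rule and integration by parts. It is non-zero, as we
see by taking $g=\overline{Xf}\ne0$.
\end{proof}

Notice that only the Hilbert--Schmidt norms of $S_\pi$ and $T_\pi$ matter
here. This suggests that for other groups we should look for a weighted
$L^2$-norm dominated by $\norm\cdot_\FA$, which is much less than an exact
formula for $\norm\cdot_\FA$.

\section{The $ax+b$ group}\label{s:axb}
Let $G=\R\times(0,\infty)$, with product $(b,a)(y,s)=(b+ay,as)$ and left Haar
measure $s^{-2}\,dy\,ds$. Thus
$\lambda(b,a)\xi(y,s)=\xi((y-b)/a,\,s/a)$.

We normalize the Fourier transform on $\R$ by
$\widehat u(t)=\int_\R e^{-2\pi ity}u(y)\,dy$. For $\xi\in L^2(G)$, let
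$\widehat\xi$ be its Fourier transform in the first variable. The map
$\xi\mapsto\widehat\xi$ is a unitary operator on
$L^2(G)=L^2(dy)\otimes L^2(s^{-2}ds)$, and the usual rules for translation and
dilation give
\begin{equation}\label{eq:lambda-hat}
(\lambda(b,a)\xi)^{\wedge}(t,s)=e^{-2\pi ibt}\,a\,\widehat\xi(at,s/a).
\end{equation}

\subsection{A mean-square estimate for coefficient functions}

\begin{prop}[Half a derivative]\label{p:key}
For each $f\in\FA(G)$ there is a Borel function $k_f$ on $\R\times(0,\infty)$,
with $k_f(\cdot,a)\in L^1(\R)$ for every $a$, such that
\begin{equation}\label{eq:kf}
f(b,a)=\int_\R e^{-2\pi ibt}\,k_f(t,a)\,dt\qquad((b,a)\in G)
\end{equation}
and
\begin{equation}\label{eq:key}
\int_0^\infty\!\!\int_\R |t|\,|k_f(t,a)|^2\,dt\,\frac{da}{a}\le\norm f_\FA^2 .
\end{equation}
\end{prop}

Since the Fourier transform is injective on $L^1(\R)$, Equation~\eqref{eq:kf}
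determines each $k_f(\cdot,a)$ almost everywhere. In particular, $k_f$ depends
only on $f$, and does so linearly.

\begin{proof}
Write $f=\xi*_\lambda\eta$, choose Borel representatives of $\widehat\xi$ and
$\widehat\eta$, and put
\begin{equation}\label{eq:kdef}
k_f(t,a)=\int_0^\infty a\,\widehat\xi(at,s/a)\,
 \overline{\widehat\eta(t,s)}\,\frac{ds}{s^2},
\end{equation}
with the value $0$ where the integral does not converge absolutely. For fixed
$a$ the integrand, as a function of $(t,s)$, is a product of two elements of
$L^2(G)$. So $k_f(\cdot,a)$ is integrable, and \eqref{eq:kf} follows from
unitarity, \eqref{eq:lambda-hat} and Fubini's theorem.

Now let
\[
P(t)=\int_0^\infty|\widehat\xi(t,s)|^2\,\frac{ds}{s^2},\qquad
Q(t)=\int_0^\infty|\widehat\eta(t,s)|^2\,\frac{ds}{s^2},
\]
so that $\int_\R P=\norm\xi_2^2$ and $\int_\R Q=\norm\eta_2^2$. Rescaling $s$
gives $\int_0^\infty|a\,\widehat\xi(at,s/a)|^2s^{-2}\,ds=aP(at)$. Hence, by
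Cauchy--Schwarz in \eqref{eq:kdef},
\[
|k_f(t,a)|^2\le a\,P(at)\,Q(t).
\]
By Tonelli's theorem, the left-hand side of \eqref{eq:key} is therefore at
most
\[
\int_\R\left(\int_0^\infty P(at)\,|t|\,da\right)Q(t)\,dt
\;\le\;\norm\xi_2^2\,\norm\eta_2^2 ,
\]
because for $t\neq0$ the substitution $u=at$ turns the inner integral into the
integral of $P$ over a half-line. Taking the infimum over $\xi$ and $\eta$
gives \eqref{eq:key}.
\end{proof}

\subsection{Constructing the derivation}
Let $\mathcal E$ be the set of $f\in\FA(G)$ such that, for every $a$, the
function $f(\cdot,a)$ is $C^1$ and belongs to $L^2(\R)$ together with its
derivative.

\begin{thm}[Choi--Ghandehari]\label{t:main}
The formula
\begin{equation}\label{eq:D}
D(f,g)=\int_0^\infty\!\!\int_\R t\,k_f(t,a)\,k_g(-t,a)\,dt\,\frac{da}{a}
\end{equation}
defines a cyclic derivation $\FA(G)\to\FA(G)^*$ of norm $1$, which agrees with
the form $D_\flat$ of \eqref{eq:Dflat} on $\mathcal E\times\mathcal E$. Hence
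$\FA(G)$ is neither cyclically amenable nor weakly amenable.
\end{thm}

\begin{proof}
By \eqref{eq:key} and Cauchy--Schwarz, the integral converges absolutely and
$|D(f,g)|\le\norm f_\FA\norm g_\FA$. Replacing $t$ by $-t$ shows that
$D(f,g)=-D(g,f)$.

If $f,g\in\mathcal E$, then by \eqref{eq:kf} the square-integrable functions
$-\frac1{2\pi i}\partial_bf(\cdot,a)$ and $g(\cdot,a)$ are the Fourier
transforms of $t\,k_f(t,a)$ and $k_g(t,a)$. Parseval's identity
$\int\widehat u\,\widehat v=\int u(t)v(-t)\,dt$ shows that
$D(f,g)=D_\flat(f,g)$. In particular, the product rule gives
\eqref{eq:leibniz} on the dense subalgebra
$\FA(G)\cap C_c^\infty(G)\subseteq\mathcal E$, and so $D$ is a derivation.

Finally, let $\widehat\xi$ be the indicator function of
$\{(t,s):0<t<1,\ st>1\}$, and let $f=\xi*_\lambda\xi$. Since
$\int_{1/t}^\infty s^{-2}\,ds=t$, we have $\norm f_\FA\le\norm\xi_2^2=\frac12$.
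For the same reason, \eqref{eq:kdef} gives $k_f(t,a)=at$ when $t$ and $at$
both lie in $(0,1)$, and $k_f(t,a)=0$ otherwise. As
$k_{\overline f}(-t,a)=\overline{k_f(t,a)}$, we get
\[
D(f,\overline f)=\int_0^1 t\int_0^{1/t}(at)^2\,\frac{da}{a}\,dt=\frac14 .
\]
Thus $\norm D=1$.
\end{proof}

\begin{rem}[Comparison with the original statement]\label{r:domain}
In \cite[\S4]{CG1}, the domain of $D_\flat$ is spanned by the functions
\eqref{eq:kf} with $k_f(t,a)=u(at)\overline{v(t)}/|t|$, where $u$ and $v$ are
$C^2$ and compactly supported in the same component of $\R\setminus\{0\}$.
These functions lie in $\FA(G)$: in \eqref{eq:kdef}, take $\widehat\xi$ and
$\widehat\eta$ to be $u(t)/|t|$ and $v(t)/|t|$ on $\{s|t|>1\}$ and zero
elsewhere. They lie in $\mathcal E$ because each $k_f(\cdot,a)$ is continuous
with compact support. So $D$ is the extension whose existence is asserted
there.
\end{rem}

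\section{Consequences for Fourier algebras of Lie groups}\label{s:lie}
Herz's restriction theorem \cite{H2} states that if $H$ is a closed subgroup
of a locally compact group $L$, then restriction maps $\FA(L)$ contractively
onto $\FA(H)$. A non-zero bounded cyclic derivation on $\FA(H)$ therefore pulls
back to one on $\FA(L)$. As in \cite[\S5]{CG1}, it remains to find suitable
closed subgroups. The next lemma is known (see e.g.\ \cite[\S2]{L}), and we
include a direct proof.

\begin{lem}\label{l:closed}
Suppose that the Lie algebra of a Lie group $L$ contains elements $U$ and $V$
with $[U,V]=V\ne0$. Then $L$ has a closed subgroup isomorphic to the $ax+b$
group.
\end{lem}

\begin{proof}
Since $\Ad(\exp rU)V=e^rV$, the map $\phi(b,a)=\exp(bV)\exp((\log a)U)$ is a
continuous homomorphism $G\to L$. The identities
\[
\Ad(\phi(b,a))V=aV,\qquad \Ad(\phi(b,a))U=U-bV
\]
recover $(b,a)$ continuously from $\phi(b,a)$. So $\phi$ is a homeomorphism
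onto its image. That image is then a locally compact subgroup of $L$, and
hence is closed.
\end{proof}

\begin{thm}\label{t:lie}
If $L$ is a connected Lie group and $\FA(L)$ is cyclically amenable, then $L$
is solvable and has no closed subgroup isomorphic to the $ax+b$ group. In
particular, the Fourier algebra of a non-trivial, connected, semisimple Lie
group is neither cyclically amenable nor weakly amenable.
\end{thm}

\begin{proof}
By Proposition~\ref{p:compact}, Theorem~\ref{t:main} and Herz's theorem, $L$
has no closed subgroup isomorphic to $\SU(2)$, $\SO(3)$ or $G$. Suppose that
$L$ is not solvable. By Levi's theorem its Lie algebra has a non-zero
semisimple subalgebra $\mathfrak s$. Let
$\mathfrak s=\mathfrak k\oplus\mathfrak p$ be a Cartan decomposition.

If $\mathfrak p$ contains some $W\ne0$, then $\ad W$ is a non-zero operator on
$\mathfrak s$ which is symmetric for a suitable inner product
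\cite[Ch.~VI]{Kn}. So it has an eigenvector $V$ with real eigenvalue $c\neq0$,
and Lemma~\ref{l:closed}, applied with $U=W/c$, gives a contradiction.

If $\mathfrak p=0$, then $\mathfrak s$ is compact, and any root gives a
subalgebra isomorphic to $\mathfrak{su}(2)$ \cite[Ch.~IV]{Kn}. Since $\SU(2)$
is simply connected, the inclusion integrates to a homomorphism $\SU(2)\to L$
with discrete kernel. Its image is a compact subgroup isomorphic to $\SU(2)$
or $\SO(3)$, which is again a contradiction.
\end{proof}

\section{The reduced Heisenberg group}\label{s:heis}
We realize this group as $\Hr=\R\times\R\times(\R/\Z)$, with Lebesgue measure
as Haar measure and with product
\[
(x,y,z)(s,v,w)=(x+s,\ y+v,\ z+w+xv).
\]
The coordinates $(p,q,\theta)$ of \cite[\S6]{CG1} are related to ours by
$(x,y,z)=(p,q,\theta+pq/2)$. This change preserves the measure and takes
$\partial/\partial\theta$ to $\partial/\partial z$.

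\begin{thm}[Choi--Ghandehari]\label{t:heis}
There is a cyclic derivation $D:\FA(\Hr)\to\FA(\Hr)^*$ of norm $1$ such that
\begin{equation}\label{eq:DH}
D(f,g)=\frac1{2\pi i}\int_{\Hr}(\partial_zf)\,g
\end{equation}
whenever $f,g\in\FA(\Hr)\cap L^2(\Hr)$ and $\partial_zf$ is continuous and
square-integrable. Hence $\FA(\Hr)$ is neither cyclically amenable nor weakly
amenable.
\end{thm}

\begin{proof}
We have $\lambda(x,y,z)\xi(s,v,w)=\xi(s-x,\,v-y,\,w-z-x(v-y))$. Taking the
Fourier transform in $(v,w)$, with dual variables $(t,n)\in\R\times\Z$, gives
\[
(\lambda(x,y,z)\xi)^\wedge(s,t,n)
 =e^{-2\pi i(ty+nz)}\,\widehat\xi(s-x,\,t+nx,\,n).
\]
Let $f=\xi*_\lambda\eta$. By unitarity and Fubini's theorem, each
$f(x,\cdot,\cdot)$ is the Fourier transform of a unique
$k_f(x,\cdot,\cdot)\in L^1(\R\times\Z)$, namely
\[
k_f(x,t,n)=\int_\R\widehat\xi(s-x,\,t+nx,\,n)\,
 \overline{\widehat\eta(s,t,n)}\,ds .
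\]
Put $P(t,n)=\int_\R|\widehat\xi(s,t,n)|^2\,ds$, and define $Q$ in the same way
from $\eta$. Then $|k_f(x,t,n)|^2\le P(t+nx,n)\,Q(t,n)$, so
\[
\begin{aligned}
\sum_{n}\iint|n|\,|k_f(x,t,n)|^2\,dt\,dx
&\le\sum_{n\ne0}\int_\R\left(\int_\R P(t+nx,n)\,|n|\,dx\right)Q(t,n)\,dt\\
&\le\norm\xi_2^2\,\norm\eta_2^2 .
\end{aligned}
\]
The left-hand side is thus at most $\norm f_\FA^2$. By Cauchy--Schwarz,
\[
D(f,g)=-\sum_n\iint n\,k_f(x,t,n)\,k_g(x,-t,-n)\,dt\,dx
\]
defines a bilinear form of norm at most $1$, which is visibly antisymmetric.
Parseval's identity on $\R\times(\R/\Z)$, applied for almost every $x$, gives
\eqref{eq:DH}. Hence \eqref{eq:leibniz} holds on
$\FA(\Hr)\cap C_c^\infty(\Hr)$, and $D$ is a derivation.

To compute the norm, let $\widehat\xi$ be the indicator function of
$\{(s,t,1): t,\ s+t\in(0,1)\}$ and let $f=\xi*_\lambda\xi$. Then
$\norm f_\FA\le\norm\xi_2^2=1$, and $k_f$ is the indicator function of
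$\{(x,t,1): t,\ x+t\in(0,1)\}$. Therefore $D(f,\overline f)=-1$.
\end{proof}

\section{Closing remarks}
The inequality \eqref{eq:key} can also be read off from the Plancherel theory
of the $ax+b$ group \cite{Kh}. For the functions of Remark~\ref{r:domain}, its
left-hand side equals $\norm u^2\norm v^2$, with norms taken in $L^2(dt/|t|)$.
More generally, if $\FA(G)$ is identified with a space of pairs of trace-class
operators, then \eqref{eq:key} says that the Hilbert--Schmidt norm is at most
the trace norm.

This explains where the saving comes from. Irreducibility and completeness of
$\pi_\pm$ are what one needs to \emph{compute} $\norm f_\FA$. To bound the
derivation one only needs a \emph{lower bound} for $\norm f_\FA$. Since that
norm is an infimum, it is enough to estimate an arbitrary coefficient function
of the regular representation.

\end{document}
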